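\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmnn}{Theorem}
\newtheorem*{cornn}{Corollary}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{On Acyclic Line Bundles and Exceptional Collections on Surfaces Isogenous to a Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a complex surface with $p_g=q=0$ that is the quotient of a product of two curves of genus at least 2 by a free action of a finite group. We prove that $S$ carries an exceptional collection of four line bundles, as conjectured by Lee and Shabalin following Galkin and Shinder. Such collections were known for nine of the seventeen families of these surfaces. We construct them for the three families with group $A_5$, and for the five families in which the group exchanges the two factors. It follows that the derived category of every such surface contains a quasiphantom.
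\end{abstract}

\section*{Introduction}

Every line bundle on a surface $S$ with $p_g=q=0$ is an exceptional object of the derived category $D^b(S)$. An exceptional collection on $S$ has length at most $b_2(S)+2$. When this length is attained on a surface of general type, the orthogonal complement can be a \emph{quasiphantom}, that is, a non-zero admissible subcategory with vanishing Hochschild homology and finite Grothendieck group. The first examples were found on the classical Godeaux surface in \cite{BBS}, on Burniat surfaces in \cite{AO}, and on the Beauville surface in \cite{GS}.

The Beauville surface is \emph{isogenous to a higher product}: it has the form $(C_1\times C_2)/G$, where both curves have genus at least 2 and $G$ acts freely. Such a surface is of \emph{mixed type} if some element of $G$ exchanges the factors, and of \emph{unmixed type} otherwise. Those with $p_g=q=0$ have $K^2=8$ and $b_2=2$, and they are also known as reducible fake quadrics. By \cite{BCG} and \cite{F} they form twelve families of unmixed type and five of mixed type. Galkin and Shinder expected their construction to extend to other surfaces of this kind. Conjecture 1.2 of Lee and Shabalin \cite{LS} states that every surface isogenous to a higher product with $p_g=q=0$ has an exceptional collection of four line bundles.

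The four unmixed families with Abelian $G$ are treated in \cite{GS}, \cite{L1}, and \cite{L2} (see also \cite{Co}), four more in \cite{LS}, and the one with a group of order 32 in \cite{KKL}. This leaves the three families with $G=A_5$. The papers just cited deal with the unmixed type only, and we know of no earlier collection of maximal length on a surface of mixed type. Recent work has determined the parity of the intersection form: two of the three $A_5$ families are odd \cite{CKKL}, and all the mixed families are even \cite{Ki}.

\smallskip

Our result, proved as Theorem \ref{main}, settles the conjecture for both types.
\begin{thmnn}
Every surface isogenous to a higher product with $p_g=q=0$, of unmixed or of mixed type, has an exceptional collection of four line bundles.
\end{thmnn}
The statement holds for every member of each family, and not only for a general one. It has the following consequence (Corollary \ref{phantom}).
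\begin{cornn}
The derived category of every such surface $S$ contains a quasiphantom whose Grothendieck group is isomorphic to $H_1(S,\ZZ)$.
\end{cornn}

For $G=A_5$ we follow the strategy of \cite{LS}, which asks for an invariant line bundle without cohomology on one of the two curves. We find it by showing that only a few of the invariant classes of degree $g-1$ can be effective.

That strategy cannot work in the mixed case. Exterior products of line bundles on the two factors give only numerical multiples of the canonical class. The other generator of the N\'eron--Severi group is a correspondence, so that the K\"unneth formula is not available. We identify this correspondence. It comes from an elliptic quotient of the curve when $|G|=64$, and from the endomorphism $\sqrt{-2}$ of the Jacobian of the Bolza curve when $|G|=256$. We then bound the number of characters of $G$ that occur in the cohomology of the relevant line bundles, and choose a twist that avoids all of them. Twisting by characters is also the method of \cite{GS}, where the cohomology can be computed exactly. We rely on the classification and on the order of $H_1(S,\ZZ)$, which were obtained in \cite{BCG} and \cite{F} with the aid of a computer. The arguments given here require no further machine computation.

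\smallskip

There are six sections below. Section \ref{Prelim} collects the general tools, and Section \ref{Icosa} treats the group $A_5$. The mixed family with a group of order 64 is the subject of Section \ref{Ord64}. For the four families with groups of order 256, Section \ref{Ord256} describes the group action and the line bundles, and Section \ref{Bound} proves the required bound on cohomology. Section \ref{Final} assembles the results.

\section*{List of Notation}

\noindent $\widetilde{A}$ --- The pullback to $C_1\times C_2$ of a line bundle $A$ on $S$, with its linearization.

\noindent $\equiv$ --- Numerical equivalence (or a congruence, when a modulus is indicated).

\noindent $e_L$ --- The commutator form of an invariant line bundle $L$.

\noindent $F$, $F'$ --- The isotropic classes on $S$ with $F\cdot F'=1$ and $K_S\equiv2F+2F'$.

\noindent $\widehat{G}$ --- The group of characters of $G$, viewed as a subgroup of $\Pic(S)$.

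\noindent $H$, $t$, $\tau$, $\varphi$ --- The data describing a mixed action, as in Equation \eqref{mixed}.

\noindent $h^i_{\ab}(A)$ --- The dimension of $H^i(\widetilde{A})^{[G,G]}$.

\noindent $\nu(A)$ --- The number of $\psi\in\widehat{G}$ for which $A\otimes\psi$ is not acyclic.

\noindent $R_i$, $R_0$ --- The reduced fiber of a Galois cover of $\PP^1$ over its $i$th branch point, and a general fiber.

\section{Line Bundles on Free Quotients \label{Prelim}}

From now on $S=(C_1\times C_2)/G$ is isogenous to a higher product and has $p_g=q=0$. Thus $\Pic(S)=H^2(S,\ZZ)$, its torsion subgroup is isomorphic to $H_1(S,\ZZ)$, and $\Num(S)$ is a unimodular lattice of signature $(1,1)$.

In the mixed case $C_1=C_2=C$. Let $H$ be the subgroup of $G$ preserving the factors, choose any $t\in G\setminus H$, and put $\tau=t^2$ and $\varphi(h)=tht^{-1}$. By Proposition 3.16 of \cite{Ca} we may assume that $H$ acts faithfully on $C$ and that
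\begin{equation}
h(\xi,\eta)=\big(h\xi,\varphi(h)\eta\big)\quad(h\in H),\qquad t(\xi,\eta)=(\eta,\tau\xi). \label{mixed}
\end{equation}
Note that $\varphi(\tau)=\tau$ and that $\varphi^2$ is conjugation by $\tau$. As the action is free, an element $h\neq1$ and its image $\varphi(h)$ never both have fixed points on $C$.

The \emph{type} of a Galois cover of $\PP^1$ is the list of its branching orders. We use the following part of the classification.
\begin{thm}[\cite{BCG}, \cite{F}] \label{class}
If $S$ is of unmixed type and $G=A_5$, then the two curves are $G$-covers of $\PP^1$, and their types and genera are in one of the following three cases:
\[
\begin{array}{c|cc|cc}
 & \text{type of }C_1 & g(C_1) & \text{type of }C_2 & g(C_2)\\ \hline
\mathrm{(a)} & (2,5,5) & 4 & (3,3,3,3) & 21\\
\mathrm{(b)} & (2,2,2,3) & 6 & (5,5,5) & 13\\
\mathrm{(c)} & (2,2,2,2,2) & 16 & (3,3,5) & 5
\end{array}
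\]
If $S$ is of mixed type, then $C/H=\PP^1$, the group $H_1(S,\ZZ)$ has order 64, and one of the following holds.
\begin{itemize}
\item $H\cong D_4\times(\ZZ/2)^2$ has order 32, the type is $(2,2,2,2,2)$, and $g(C)=9$.
\item $H$ is the group $G(128,36)$ of the small groups library, the type is $(4,4,4)$, and $g(C)=17$.
\end{itemize}
\end{thm}

A line bundle is \emph{acyclic} if all its cohomology vanishes. A sequence of line bundles $L_1,\ldots,L_4$ on $S$ is exceptional precisely when $L_i\otimes L_j^{-1}$ is acyclic for all $i<j$. This gives the following criterion at once.
\begin{lem} \label{four}
If $A$, $B$, $A\otimes B$, and $A^2\otimes B$ are acyclic, then $(A^2\otimes B,\,A\otimes B,\,A,\,\OO_S)$ is an exceptional collection.
\end{lem}

Line bundles on $S$ correspond to $G$-linearized line bundles on $C_1\times C_2$, and the kernel of $\Pic(S)\to\Pic(C_1\times C_2)$ is $\widehat{G}$. We have $h^i_{\ab}(A)=\sum_{\psi\in\widehat{G}}h^i(S,A\otimes\psi)$. If $\chi(A)=0$, then a twist of $A$ is acyclic as soon as its $H^0$ and $H^2$ vanish. Therefore
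\begin{equation}
\nu(A)\leq h^0_{\ab}(A)+h^2_{\ab}(A)=h^0_{\ab}(A)+h^0_{\ab}(K_S\otimes A^{-1}). \label{count}
\end{equation}

\smallskip

Next let $C\to\PP^1$ be a Galois cover of type $(m_1,\ldots,m_r)$. By Hilbert's Theorem 90, a linearized line bundle on $C$ is given by an invariant divisor. Up to divisors of invariant functions, this divisor has a unique \emph{normal form}
\begin{equation}
\textstyle\sum_{i=1}^{r}k_iR_i+\ell R_0,\qquad0\leq k_i<m_i,\quad\ell\in\ZZ, \label{normal}
\end{equation}
and the space of invariant sections has dimension $\max\{0,\ell+1\}$ (see Sections 2 and 3 of \cite{KZ}). The stabilizer of a point of $R_i$ acts on the fiber through the $k_i$th power of its action on the tangent line. The canonical bundle has $k_i=m_i-1$ and $\ell=-2$. If the Galois group is perfect, then linearizations are unique, so distinct normal forms give distinct line bundles.

A line bundle is \emph{invariant} if its isomorphism class is. The obstruction to linearizing it lies in $H^2(G,\CC^\times)$. On a curve, every class in this group is the obstruction of some invariant line bundle (Proposition 2.2 of \cite{D}).

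If $L$ is invariant under two commuting automorphisms $g$ and $g'$ of a connected projective variety, then the commutator of their lifts to $L$ is a scalar $e_L(g,g')$. It is multiplicative in $L$, $g$, and $g'$, it is compatible with pullback, and it is trivial for linearized bundles. For an elementary Abelian 2-group we regard $e_L$ as an alternating form with values in $\FF_2$, written additively. In this case $L$ can be linearized if and only if $e_L=0$. If $e_L$ has rank 2, then the irreducible subspaces of $H^0(L)$ under the lifted action have dimension 2, and the kernel of the action on their projectivizations is the radical of $e_L$. Finally, for translations of an Abelian variety the scalar $e_L$ is the exponential of $\pm2\pi i$ times the Riemann form of $L$ (Section 6.3 of \cite{BL}).

\section{The Surfaces with Group $A_5$ \label{Icosa}}

In this section $G=A_5$. Its irreducible representations have dimensions 1, 3, 3, 4, and 5. The irreducible representations of $SL_2(\FF_5)$ on which $-1$ acts non-trivially have dimensions 2, 2, 4, and 6, and they are symplectic. All of these representations are self-dual.

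Every $G$-invariant line bundle on a curve has a unique $SL_2(\FF_5)$-linearization. We call the bundle \emph{spinorial} if $-1$ acts on it as $-1$. Spinorial bundles exist on every $G$-curve, by the result of \cite{D} quoted above. An involution of $G$ lifts to an element whose square is $-1$. Hence for spinorial $L$, the normal form of $L^2$ has $k_i=1$ whenever $m_i=2$.

The following is the construction from the introduction of \cite{LS}, with a weaker hypothesis on the second bundle.
\begin{lem} \label{LSlem}
Assume that there are an invariant acyclic line bundle $L$ on $C_1$ and a linearized line bundle $M$ on $C_2$ such that $H^*(C_2,M)$ and $H^*(C_1,\OO)$ have no common irreducible constituent. Then $S$ has an exceptional collection of four line bundles.
\end{lem}

\begin{proof}
Choose an invariant line bundle $M'$ on $C_2$ whose obstruction is inverse to that of $L$. Then $\OO\boxtimes M$ and $L\boxtimes M'$ descend to line bundles $A$ and $B$ on $S$. By the K\"unneth formula, $A$ is acyclic, and so is $A^j\otimes B$ for every $j$. Now apply Lemma \ref{four}.
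\end{proof}

We begin with the second bundle.
\begin{prop} \label{Mexists}
In each case of Theorem \ref{class} there is a line bundle $M$ as in Lemma \ref{LSlem}.
\end{prop}

\begin{proof}
Note that $H^1(C_1,\OO)$ has no invariants, because $C_1/G=\PP^1$.

(a) The space $H^1(C_1,\OO)$ has dimension 4, so it is irreducible. Thus $H^*(C_1,\OO)$ is the permutation representation on $G/A_4$, and we need $H^*(C_2,M)^{A_4}=0$. Take $M=\OO(R_1+R_2+R_3+R_4-R_0)$, whose square is $K_{C_2}$. The quotient $C_2/A_4$ is a cover of $\PP^1$ of degree 5 whose monodromy consists of four 3-cycles, so it is rational. Therefore $H^*(C_2,M)^{A_4}$ is the cohomology of a line bundle on $\PP^1$. This line bundle has $h^0=h^1$ by Serre duality on $C_2$, so it is acyclic.

(b) The space $H^1(C_1,\OO)$ has dimension 6, so it is a sum of two 3-dimensional representations. At each ramification point of $C_2$, consider the element of $G$ acting on the tangent line by $\zeta=e^{2\pi i/5}$. There are only two conjugacy classes of elements of order 5, so we may assume that these elements are conjugate for $R_1$ and for $R_2$. Take
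\[
M=\OO(R_1+3R_2+2R_3-R_0),\qquad K_{C_2}\otimes M^{-1}=\OO(3R_1+R_2+2R_3-R_0).
\]
Both bundles have degree 12, and neither has invariant sections.

Suppose that one of them has a 3-dimensional irreducible space of sections $V$. An element $\sigma$ of the conjugacy class above has eigenvalues $1,\zeta^{\pm1}$ or $1,\zeta^{\pm2}$ on $V$. It acts by $\zeta$ on the fiber at a point of one of the orbits $R_1$, $R_2$, and by $\zeta^3$ on the fiber at a point of the other. One of these two numbers is not an eigenvalue on $V$. Hence all the sections in $V$ vanish on an orbit of 12 points, which forces $\dim V\leq1$. This contradiction and Serre duality show that $H^*(C_2,M)$ has no constituent of dimension 1 or 3.

(c) The three line bundles $\OO\big(kR_1+(2-k)R_2+2R_3-R_0\big)$ with $0\leq k\leq2$ have degree $4=g(C_2)-1$ and no invariant sections. If one of them is effective, then it has $h^0\geq3$. By Clifford's Theorem $C_2$ is then hyperelliptic and the bundle is twice the $g^1_2$. Thus at least two of the three are acyclic.
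\end{proof}

\begin{prop} \label{Lexists}
In each case of Theorem \ref{class} there is an invariant acyclic line bundle on $C_1$.
\end{prop}

\begin{proof}
We need an invariant line bundle of degree $g(C_1)-1$ without sections.

(a) Every orbit on $C_1$ has at least 12 points. So $C_1$ is not hyperelliptic, since otherwise its 10 Weierstrass points would form an invariant set. It therefore has one or two $g^1_3$'s, and each is invariant because $G$ has no subgroup of index 2. Twisting one of them by the powers of $\OO(R_2-R_3)$ gives five invariant classes of degree 3. There is no invariant effective divisor of degree 3, so an effective class among the five must be a $g^1_3$. Hence at least three of them have no sections.

(b) The normal form of its square shows that a spinorial bundle has degree congruent to 5 modulo 10. Since $R_1-R_4$ has degree 10, there is a spinorial bundle $L_1$ of degree 5. Put $L_2=L_1(R_1-R_2)\not\cong L_1$, and suppose that both are effective. Each $H^0(L_i)$ has even dimension, which is 2 by Clifford's Theorem. These pencils have no base points, as orbits have at least 20 points. By the base point free pencil trick, $H^0(L_1)\otimes H^0(L_2)$ embeds in $H^0(L_1\otimes L_2)$.

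Now $L_1\otimes L_2$ is $G$-linearized of degree 10. Its space of sections has dimension 5 or 6 and contains no invariants. So this space is either irreducible of dimension 5 or a sum of two 3-dimensional representations. In neither case does it have a subrepresentation of dimension 4. Hence $L_1$ or $L_2$ has no sections.

(c) In the same way there is a spinorial bundle $L_\emptyset$ of degree 15, and the normal form shows that its square is $K_{C_1}$. For $I\subseteq\{1,\ldots,5\}$ of even cardinality, put
\[
L_I=L_\emptyset\Big(\textstyle\sum_{i\in I}R_i-\frac{|I|}{2}R_0\Big).
\]
These are 16 distinct spinorial theta characteristics. Call two of them \emph{near} if the symmetric difference of their index sets has 2 elements, and \emph{far} if it has 4. No three are pairwise far. The product of two of them has $\ell=-1$ in its normal form if they are near, so in that case it has no invariant section.

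Let $\rho$ be an irreducible representation of $SL_2(\FF_5)$ that occurs in $H^0(L_I)$. It yields an equivariant map $s_I:L_I^{-1}\to\rho\otimes\OO$. This map vanishes nowhere, because orbits have at least 30 points. If $L_I$ and $L_J$ are near and both contain $\rho$, then the symplectic product of $s_I$ and $s_J$ is an invariant section of $L_I\otimes L_J$, so it is zero. We bound the number of $I$ for which a given $\rho$ occurs.

\emph{Dimension 2.} If $s_I$ and $s_J$ are orthogonal, then they have the same image, so $L_I\cong L_J$. Thus the bundles containing $\rho$ are pairwise far, and there are at most two.

\emph{Dimension 4.} Suppose that $L_I$, $L_J$, and $L_K$ are pairwise near and contain $\rho$. The section $s_I\wedge s_J$ is non-zero, and its zero divisor is invariant of degree at most 30. If this divisor were non-zero, it would have degree 30 and give an invariant section of $L_I\otimes L_J$. Hence $L_I^{-1}\oplus L_J^{-1}$ is a Lagrangian subbundle of $\rho\otimes\OO$, and $s_K$ takes values in it. This gives a non-zero map between non-isomorphic line bundles of the same degree, which is impossible. Any six of our bundles include three that are pairwise near or three that are pairwise far. So at most five contain $\rho$.

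\emph{Dimension 6.} Let $D\subset G$ be dihedral of order 10, with preimage $\widetilde{D}$ in $SL_2(\FF_5)$. An element of order 5 has trace 1 on $\rho$, hence a non-zero fixed space. As $\widetilde{D}$ acts on this space through a cyclic group, the restriction of $\rho$ to $\widetilde{D}$ contains a character $\theta$. An involution acts on the six cosets of $D$ as a product of two transpositions, so $C_1/D$ is rational. The $\theta$-part of $H^*(L_I)$ is therefore the cohomology of a line bundle on $\PP^1$. This line bundle has $h^0=h^1$, by Serre duality and the self-duality of $H^0(L_I)$. Thus it is acyclic, and $\rho$ never occurs.

Altogether at most $2+2+5=9$ of the 16 bundles have sections.
\end{proof}

\begin{cor} \label{A5done}
If $G=A_5$, then $S$ has an exceptional collection of four line bundles.
\end{cor}

\section{The Mixed Surfaces with a Group of Order 64 \label{Ord64}}

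Here $H\cong D_4\times(\ZZ/2)^2$. Let $z$ generate $[H,H]$. The non-central involutions of $H$ fill two cosets of the center $Z(H)$. The five local monodromies generate $H$ and have product 1, so each of these cosets contains a positive even number of them. We therefore denote them by $g_1,g_2$ (in one coset), $g_3,g_4$ (in the other), and $n$ (central). Put $a=g_1g_2$ and $b=an$. Then $b\equiv g_3g_4$ modulo $z$, and $Z(H)=\langle a,b,z\rangle$. The non-trivial elements with fixed points on $C$ are $n$, the $g_i$, and the $g_iz$. Set $N=\langle n,z\rangle$.

The next lemma agrees with the explicit description of $G$ in Section 3 of \cite{Ki}.
\begin{lem} \label{group64}
After interchanging the two cosets if necessary, we have $\varphi(a)=az$, $\varphi(n)=nz$, $\varphi(g_i)\equiv g_in$ modulo $z$, and $\tau\in g_1g_3Z(H)$. In particular $[G,G]=N$ and $|\widehat{G}|=16$.
\end{lem}

\begin{proof}
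All congruences are modulo $z$, which is fixed by $\varphi$. The elements without fixed points in the two cosets are congruent to $g_1b$ or $g_1ab$, and to $g_3a$ or $g_3ab$, respectively. If $\varphi$ exchanged the cosets, we would get $\varphi(a)\equiv b$. As $\varphi^2$ is trivial on the center, this would give $\varphi(n)=n$, contrary to freeness.

So $\varphi$ preserves the cosets, and $\varphi(a)\equiv a$ and $\varphi(b)\equiv b$. Since $\varphi(n)\neq n$, we may assume that $\varphi(a)=az$ and $\varphi(b)=b$. Write $\varphi(g_1)\equiv g_1ba^{\epsilon}$ and $\varphi(g_3)\equiv g_3ab^{\epsilon'}$. Then $\varphi^2(g_1)=g_1z^{\epsilon}$ and $\varphi^2(g_3)=g_3z$, so that $\tau\in g_1g_3^{\epsilon}Z(H)$. The equality $\varphi(\tau)=\tau$ forces first $\epsilon=1$ and then $\epsilon'=1$. The remaining assertions follow.
\end{proof}

The involution $n$ has 16 fixed points, so $\pi:C\to E=C/\langle n\rangle$ is a double cover of an elliptic curve. The $g_i$ act on $E$ as reflections $\xi\mapsto c_i-\xi$. The elements $z$ and $a$ act as translations by two distinct points $\bar{z}$ and $\bar{a}$ of order 2. By Lemma \ref{group64}, $G$ acts on $E\times E$ with linear parts $(\xi,\eta)\mapsto\pm(\xi,\eta)$ and $(\xi,\eta)\mapsto\pm(\eta,\xi)$. The subgroup $N$ acts freely by translations, and $nz$ acts as translation by $(\bar{z},0)$.

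Let $\Delta$ and $\Delta'$ be the diagonal and the antidiagonal of $E\times E$, in either order. Their numerical classes are $G$-invariant. Let $F$ and $F'$ be the rational classes on $S$ whose pullbacks to $C\times C$ agree with those of $2\Delta$ and $2\Delta'$. Since $\Delta\cdot\Delta'=4$, we have
\[
F^2=F'^2=0,\quad F\cdot F'=1,\quad K_S\equiv2F+2F',\quad\chi(\alpha F+\beta F')=(\alpha-1)(\beta-1).
\]
If $\Num(S)$ is even, then $K_S$ is twice the sum of a hyperbolic basis, which must be $\{F,F'\}$. If it is odd, then $K_S\equiv3h-e$ in an orthogonal basis with $h^2=1$ and $e^2=-1$. For a suitable order of $\Delta$ and $\Delta'$ we then have $F=h-e$, and $\{F,F'+\frac12F\}$ is a basis. The odd case is excluded in \cite{Ki}, but it is short enough to carry along.

Let $P$ be the Poincar\'e bundle on $E\times E$. For a line bundle $A\equiv\alpha F+\beta F'$ we have
\[
\widetilde{A}\cong(L\boxtimes M)\otimes(\pi\times\pi)^*P^k,\qquad\deg L=\deg M=4(\alpha+\beta),\quad k=\pm2(\alpha-\beta).
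\]
Since $\widetilde{A}$ is invariant, each element of $H$ changes $L$ only by the pullback of a line bundle of degree 0 on $E$. Up to such a change, $t$ exchanges $L$ and $M$.

We call $A$ \emph{balanced} if $\widetilde{A}$ is not a pullback from $E\times E$. In that case neither $L$ nor $M$ is a pullback from $E$. The unbalanced bundles form a subgroup of $\Pic(S)$ that contains $K_S$ and $\widehat{G}$. It also contains all squares, because $L\otimes n^*L$ is a pullback.

\begin{lem} \label{balanced}
If $A\equiv\alpha F+F'$ is balanced, then $\nu(A)\leq4|\alpha-1|$ for $\alpha\neq1$, and $\nu(A)\leq6$ for $\alpha=1$. The same holds with $F$ and $F'$ interchanged.
\end{lem}

\begin{proof}
The bundle $V=\pi_*L$ has rank 2 and degree $\deg L-8$. Suppose that it is not semistable, with destabilizing line subbundle $L_0$. The map $\pi^*L_0\to L$ vanishes on a divisor of degree less than 8, which is $H$-invariant by the uniqueness of $L_0$. As $H$-orbits have at least 16 points, this divisor is zero and $L$ is a pullback. So $V$ is semistable, and so is $W=\pi_*M$.

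Consider the rank 4 bundle $\mathcal{W}=(\pi\times\pi)_*\widetilde{A}=(V\boxtimes W)\otimes P^k$. Its first Chern class divided by its rank is $2(\alpha-1)\Delta$. Its restriction to any translate of $\Delta$ is a tensor product of semistable bundles, and thus it is semistable of degree 0. A section of such a bundle that vanishes at one point vanishes identically. Every translate of $\Delta$ meets $E_0=E\times\{0\}$, so restriction embeds $H^0(\mathcal{W})$ in $H^0(\mathcal{W}|_{E_0})$.

The bundle $\mathcal{W}|_{E_0}$ is semistable of degree $8(\alpha-1)$. For $\alpha<1$ it has no sections. For $\alpha>1$ it has no $H^1$, and $nz$ acts freely on $E_0$. Hence $h^0_{\ab}(A)\leq4(\alpha-1)$ in this case.

For $\alpha=1$ we have $k=0$ and $H^0(\widetilde{A})=H^0(V)\otimes H^0(W)$, with $V$ and $W$ semistable of degree 0. Suppose that $h^0_{\ab}(A)=4$. Then $V\cong\OO_E^{\oplus2}$, and $n$ acts on $H^0(L)$ by a scalar. The quotient of two independent sections of $L$ is therefore a function on $E$. This is impossible, since these sections generate $V$. So $h^0_{\ab}(A)\leq3$.

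The bundle $K_S\otimes A^{-1}\equiv(2-\alpha)F+F'$ is also balanced, and Equation \eqref{count} gives the result.
\end{proof}

\begin{lem} \label{someF}
Every line bundle $A\equiv F$ has an acyclic twist by an element of $\widehat{G}$.
\end{lem}

\begin{proof}
By Lemma \ref{balanced} we may assume that $A$ is unbalanced. Then $\widetilde{A}$ and $K\otimes\widetilde{A}^{-1}$ are pullbacks of line bundles of classes $2\Delta$ and $2\Delta+4\Delta'$. These have degree less than 8 on the fibers of both projections of $E\times E$. Since $\pi_*\OO_C$ is the sum of $\OO_E$ and a line bundle of degree $-8$, pulling back creates no new sections. The first bundle has at most 2 independent sections. The second is ample with 32, and as $N$ acts freely on $E\times E$, its $N$-invariant sections form a space of dimension 8. Thus $\nu(A)\leq10<16$.
\end{proof}

\begin{lem} \label{torsion}
There is a balanced torsion line bundle on $S$.
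\end{lem}

\begin{proof}
The 64 torsion line bundles on $S$ have $64/16=4$ distinct pullbacks to $C\times C$. The pullback of an unbalanced one comes from $\kappa\boxtimes\kappa'$ with $\kappa,\kappa'\in\Pic^0(E)$. As $\pi^*$ is injective, invariance under the reflections and under $t$ gives $\kappa^2\cong\OO_E$ and $\kappa'\cong\kappa$. If all the torsion bundles were unbalanced, then all four such $\kappa$ would occur.

The commutator on $\kappa$ of a reflection and the translation by $s\in E[2]$ is the Weil pairing $\langle\kappa,s\rangle$. Indeed, write $\kappa=\OO(\xi_1-\xi_0)$ with $\xi_0$ and $\xi_1$ fixed by the reflection, and compare its action on the fibers at the four fixed points. The commuting elements $g_1$ and $a$ act on the second factor as a reflection and as the translation by $\bar{a}+\bar{z}$. Their commutator on $\kappa\boxtimes\kappa$ is thus
\[
\langle\kappa,\bar{a}\rangle\langle\kappa,\bar{a}+\bar{z}\rangle=\langle\kappa,\bar{z}\rangle.
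\]
This is $-1$ for two choices of $\kappa$, and the corresponding bundles cannot be linearized.
\end{proof}

\begin{prop} \label{done64}
If $S$ is of mixed type with $|G|=64$, then it has an exceptional collection of four line bundles.
\end{prop}

\begin{proof}
Assume first that $\Num(S)$ is even. By Lemma \ref{torsion} we can choose a balanced $B\equiv F'$, and then $A\equiv F$ such that $A\otimes B$ is balanced. The bundle $A^2\otimes B$ is balanced as well. By Lemma \ref{someF} we may assume that $A$ is acyclic. Lemma \ref{balanced} gives
\[
\nu(B)+\nu(A\otimes B)+\nu(A^2\otimes B)\leq4+6+4<16.
\]
Hence some twist of $B$ satisfies the hypothesis of Lemma \ref{four}.

In the odd case take an acyclic $A\equiv F$ and any $B\equiv F'-\frac12F$. The exponent $k$ is odd for $B$, $A\otimes B$, and $A^2\otimes B$. A line bundle on $E\times E$ with odd $k$ is not invariant under translation by $(\bar{z},0)$, so all three bundles are balanced. The sum above is now at most $6+2+2$, and we conclude in the same way.
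\end{proof}

\section{The Mixed Surfaces with a Group of Order 256 \label{Ord256}}

The subgroup generated by the squares in the free group on $x$ and $y$ has index 4 and is free of rank 5. Let $H_0$ be the quotient of the free group by the squares of the elements of this subgroup. It has order 128. Its Frattini subgroup $\Phi$ is isomorphic to $(\ZZ/2)^5$, and $H_0/\Phi\cong(\ZZ/2)^2$. Any pair of generators of $H_0$ is the image of $(x,y)$ under an automorphism. We first study the case $H\cong H_0$, and then show that there is no other.

Let $C\to\PP^1$ be an $H_0$-cover of type $(4,4,4)$. The three local monodromies map to the three non-trivial elements of $H_0/\Phi$. So $C/\Phi$ is a rational curve, with a coordinate $s$ in which $H_0/\Phi$ acts by $s\mapsto\pm s^{\pm1}$. The cover $C\to C/\Phi$ is branched over $0,\infty,1,-1,i,-i$, which we number from 1 to 6 in this order. If $e_j$ is the monodromy at the $j$th point, then in additive notation
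\[
\Phi=\big(\FF_2e_1\oplus\cdots\oplus\FF_2e_6\big)\big/\langle e_1+\cdots+e_6\rangle.
\]
We identify elements of $\Phi$ with subsets of $\{1,\ldots,6\}$ modulo complements. We may take $x^2=e_1$ and $y^2=e_3$. Then $x$ and $y$ act on $\Phi$ by the permutations $(34)(56)$ and $(12)(56)$. Put
\begin{gather*}
a=e_1+e_2,\qquad b=e_3+e_4,\qquad c=e_5+e_6=a+b,\\
v=e_1+e_3,\qquad v'=e_3+e_5,\qquad m=e_1+e_3+e_5.
\end{gather*}
The subgroup $Z=[H_0,\Phi]=\{0,a,b,c\}$ is central. The subsets of even cardinality form the subgroup $N=\langle a,b,v,v'\rangle$ of order 16. The squares of the elements of $x\Phi$, $y\Phi$, and $xy\Phi$ fill the cosets $e_1+Z$, $e_3+Z$, and $e_5+Z$ respectively. In particular $[x,y]\equiv m$ modulo $Z$.

\begin{lem} \label{group256}
Assume that $H\cong H_0$. For a suitable choice of $t$ and of the coordinate $s$, the automorphism $\varphi$ is trivial on $H/N$ and on $Z$, it satisfies
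\begin{equation}
\varphi(e_1)=e_1+b,\qquad\varphi(e_3)=e_3+c,\qquad\varphi(e_5)=e_5+a, \label{phi}
\end{equation}
and $\tau\in\Phi\setminus N$. Moreover $[G,G]=\Phi$ and $|\widehat{G}|=8$.
\end{lem}

\begin{proof}
By freeness, no $\varphi(e_j)$ is equal to an $e_k$. Suppose that $\varphi$ is non-trivial on $H/\Phi$. Since $\varphi^2$ is inner, we may assume that $\varphi$ preserves $xy\Phi$ and exchanges $x\Phi$ with $y\Phi$. Then $\varphi$ exchanges $a$ with $b$, and $\varphi(e_5)$ is $e_5+a$ or $e_5+b$. Hence $\varphi^2(e_5)=e_6$. But $\tau$ is fixed by $\varphi$, so it lies in $\Phi\cup xy\Phi$ and commutes with $e_5$. This is a contradiction.

Thus $\varphi(x)=xv_x$ and $\varphi(y)=yv_y$ with $v_x,v_y\in\Phi$, and $\varphi$ is trivial on $Z$. Replacing $t$ by $yt$ or by $xt$ changes $v_x$ or $v_y$ by $m$ modulo $Z$. We may therefore assume that both lie in $N$. Squaring $\varphi(x)$, $\varphi(y)$, and $\varphi(xy)$ gives
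\[
\varphi(e_1)-e_1=(1+x)v_x,\quad\varphi(e_3)-e_3=(1+y)v_y,\quad\varphi(e_5)-e_5=(1+xy)(v_x+v_y).
\]
These three elements must lie outside $\langle a\rangle$, $\langle b\rangle$, and $\langle c\rangle$ respectively. Modulo $Z$, this says that $v_x\in\{v,v+v'\}$, $v_y\in\{v,v'\}$, and $v_x+v_y\in\{v',v+v'\}$. The solutions are $(v_x,v_y)\equiv(v,v')$ and $(v+v',v)$. A change of the coordinate $s$ that exchanges the roles of $x$ and $y$ takes the second solution to the first. The first gives Equation \eqref{phi}.

Now $\varphi^2$ is trivial on $\Phi$, which is its own centralizer, so $\tau\in\Phi$. From $\varphi^2(x)=xa$ and $\varphi^2(y)=yb$ we get $(1+x)\tau=a$ and $(1+y)\tau=b$. Hence $\tau\equiv m$ modulo $Z$. Finally $G/\Phi$ is Abelian, and $[G,G]$ contains $Z$, $v$, $v'$, and $m$, which generate $\Phi$.
\end{proof}

\begin{lem} \label{isH0}
The group $G(128,36)$ is isomorphic to $H_0$.
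\end{lem}

\begin{proof}
Define an automorphism of $H_0$ by $\varphi(x)=xv$ and $\varphi(y)=yv'$, and put $\tau=m$. The computation above shows that Equation \eqref{phi} holds, that $\varphi(\tau)=\tau$, and that $\varphi^2$ is conjugation by $\tau$. So Equation \eqref{mixed} defines an action of a group of order 256 on $C\times C$.

Every non-trivial element of $H_0$ with a fixed point on $C$ has a power among the $e_j$. Equation \eqref{phi} thus shows that $H_0$ acts freely on $C\times C$. Modulo $Z$, the square of $th$ depends only on the coset $h\Phi$. For $h=1,x,y,xy$ it equals $m$, $e_1+e_5$, $e_1+e_3$, and $e_3+e_5$ respectively. So this square is never trivial, and the whole action is free. The quotient has $\chi(\OO)=16^2/256=1$ and $q=g(C/H_0)=0$. Now apply Theorem \ref{class}.
\end{proof}

Hence Lemma \ref{group256} applies to all four families, and we keep its normalization.

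\smallskip

The quotient $Y=C/N$ is the Bolza curve $r^2=s(s^4-1)$, and $C\to Y$ is unramified. Embed $Y$ in its Jacobian $(J,\Theta)$ by means of a Weierstrass point. Then $C$ is the preimage of $Y$ under multiplication by 2, and its class on $J$ is $4\Theta$. The group $H$ acts on $J$ by affine maps. The subgroup $N$ acts as the group of translations $J[2]$, with Weil pairing $\langle n,n'\rangle=|n\cap n'|$ modulo 2. The elements of $\Phi\setminus N$ have linear part $-1$.

Since $C$ is ample, $H_1(C,\ZZ)\to H_1(J,\ZZ)$ is surjective and $\Pic^0(J)\to\Pic^0(C)$ is injective. The image of the latter map is the pullback of $\Pic^0(Y)$. Consequently:
\begin{quote}
$(*)$ An $N$-invariant line bundle of degree 0 on $C$ whose commutator form on $N$ vanishes is the restriction of an element of $\Pic^0(J)$.
\end{quote}

Let $\omega$ be the Riemann form of $\Theta$, and let $\dagger$ be the Rosati involution. We identify a class in $NS(J)$ with the symmetric endomorphism $\lambda$ for which its Riemann form is $\omega(\lambda\cdot,\cdot)$. Its Euler characteristic is the determinant of $\lambda$ on the tangent space, and its degree on $C$ is 4 times the trace.

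The automorphism $\gamma(s,r)=(is,e^{\pi i/4}r)$ of $Y$ has eigenvalues $e^{\pi i/4}$ and $e^{3\pi i/4}$ on holomorphic differentials. In $\mathrm{End}(J)$ put
\[
u=\gamma+\gamma^3,\qquad w=\gamma+\gamma^{-1}.
\]
Then $u$ acts on the tangent space as a scalar, with $u^2=-2$ and $u^\dagger=-u$. The endomorphism $w$ is symmetric, with eigenvalues $\pm\sqrt2$, and $u=\gamma^2w$. As $\gamma$ permutes the Weierstrass points by the cycle $(3546)$, the endomorphisms $u$ and $w$ agree on $N$, where
\begin{equation}
w(Z)=0,\qquad w(v)=c,\qquad w(v')=a. \label{wmod2}
\end{equation}
In particular $\ker w=Z$. Let $\mathcal{P}$ be the pullback of the Poincar\'e bundle on $J\times J$ under $1\times u$. Its Riemann form takes $(\xi,\eta)$ and $(\xi',\eta')$ to $\omega(\xi,u\eta')-\omega(\xi',u\eta)$. We use the same letter for its restrictions.

The evenness in the next proposition is due to \cite{Ki}. What we need is the explicit basis.
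\begin{prop} \label{Num256}
For every line bundle $A$ on $S$ we have $\widetilde{A}\cong(L\boxtimes M)\otimes\mathcal{P}^k$, with $\deg L=\deg M=8d$ and $d\equiv k\pmod2$. The lattice $\Num(S)$ has the hyperbolic basis $F$, $F'$ given by $(d,k)=(1,1)$ and $(1,-1)$, and $K_S\equiv2F+2F'$.
\end{prop}

\begin{proof}
By Lemma \ref{group256}, an element of $H$ has the same linear part on both factors of $J\times J$. This linear part preserves $\omega$ and commutes with $u$. The linear part of $t$ is $(\xi,\eta)\mapsto(\eta,-\xi)$. Since $u^\dagger=-u$, the numerical class of $\mathcal{P}$ is $G$-invariant. As $b_2(S)=2$, this class and the canonical class span the invariant rational classes on $C\times C$.

The endomorphism $u$ is not divisible by any integer greater than 1, and $H_1(C,\ZZ)\to H_1(J,\ZZ)$ is surjective. So $\mathcal{P}$ is primitive among the correspondences on $C$. Hence $\widetilde{A}$ has the stated form with $k\in\ZZ$ and, for the moment, $8d\in\ZZ$.

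On $Y\times Y$ the self-intersection of $\mathcal{P}$ is minus the trace of $uu^\dagger$ on $H_1(Y,\ZZ)$, which is $-8$. The map $C\times C\to Y\times Y$ has degree 256 and pulls this class back to $4\mathcal{P}$. So $\mathcal{P}^2=-128$ on $C\times C$, and
\[
K_S\cdot A=2d,\qquad A^2=(d^2-k^2)/2.
\]
As these are integers, $d$ is an integer congruent to $k$ modulo 2. The pairs $(d,k)$ with this property form a hyperbolic plane, and $\Num(S)$ is a unimodular sublattice of it of full rank. The two lattices therefore coincide.
\end{proof}

Let $Z_1=Z\times\{1\}$, acting on $C\times C$ through the first factor. It commutes with $H$.
\begin{lem} \label{central}
For every $A$, the bundle $\widetilde{A}$ is $Z_1$-invariant, and $e_{\widetilde{A}}(Z_1,\Phi)=0$.
\end{lem}

\begin{proof}
Since $u(Z)=0$, the bundle $\mathcal{P}$ is invariant under translations by $Z\times Z$. The invariance of $\widetilde{A}$ under $Z\subset G$ then shows that $L$ is $Z$-invariant, which is the first assertion. For $z\in Z_1$, the map $h\mapsto e_{\widetilde{A}}(z,h)$ is a character of $H$ of order at most 2. It is therefore trivial on the Frattini subgroup.
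\end{proof}

\begin{lem} \label{curve}
Let $X$ be a $\Phi$-invariant line bundle on $C$.
\begin{enumerate}
\item[(i)] $X$ is determined by its degree and by $e_X$.
\item[(ii)] If $\deg X=8$, the form $e_X$ has rank 2, and $H^0(X)\neq0$, then exactly three of the $e_j$ lie outside the radical of $e_X$.
\item[(iii)] If $\deg X=16$ and the radical of $e_X$ is $\langle Z,v\rangle$, then $X$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
The function field of $C$ contains a square root of every function on $C/\Phi$ that has one simple zero and one simple pole, both at branch points. So the six reduced fibers of $C\to C/\Phi$ are linearly equivalent. By Equation \eqref{normal}, a $\Phi$-linearized line bundle of degree 0 is trivial. This gives (i).

In the other two parts the radical $R$ of $e_X$ has order 8. If $X$ has sections, choose an irreducible subspace of $H^0(X)$, which is a pencil. Its base divisor is invariant of degree less than 16, so it is zero. The pencil thus defines a map $C/R\to\PP^1$ of degree $\frac18\deg X$, which is equivariant for a faithful action of $\Phi/R$ on $\PP^1$.

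In (ii) the curve $C/R$ is therefore rational. Its $(\ZZ/2)^2$-cover of $C/\Phi$ then has exactly three branch points, as asserted.

In (iii) the curve $C/R$ has genus 3 and the map has degree 2. The elements $e_1,\ldots,e_4$ have the same image in $\Phi/R$, and this image has 8 fixed points on $C/R$. It is thus the hyperelliptic involution, which acts trivially on the target. This contradiction shows that $H^0(X)=0$, and $\deg X=g(C)-1$.
\end{proof}

\begin{prop} \label{Xi}
There is a line bundle $\Xi\equiv F+F'$ on $S$ with $\nu(\Xi)=0$.
\end{prop}

\begin{proof}
The 64 line bundles in the class $F+F'$ have $64/8=8$ distinct pullbacks to $C\times C$. Each pullback is $L\boxtimes L$ for an $H$-invariant $L$ of degree 16. By Lemma \ref{central}, $e_L$ comes from an alternating form on $\Phi/Z\cong\FF_2^3$. There are 8 such forms, so by Lemma \ref{curve}(i) all of them occur. Take the one with radical $\langle Z,v\rangle$. By Lemma \ref{curve}(iii), the corresponding bundle $L\boxtimes L$ is acyclic on $C\times C$.
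\end{proof}

\section{Line Bundles Involving the Correspondence \label{Bound}}

We keep the setting of Section \ref{Ord256}, and fix a line bundle $A$ in the class $2F+F'$ or $F+2F'$. Thus
\[
\widetilde{A}\cong(L\boxtimes M)\otimes\mathcal{P}^{\pm1},\qquad\deg L=\deg M=24.
\]
We shall bound $h^0_{\ab}(A)$ by resolving $\widetilde{A}$ by line bundles on $J\times C$.

For a subset $T\subset\{1,\ldots,6\}$ with three elements, the quotient of $C$ by $\langle e_j:j\notin T\rangle$ is rational. Let $L_T$ be the pullback of $\OO_{\PP^1}(1)$, and let $U_T\subseteq H^0(L_T)$ be the resulting base point free pencil. The bundle $L_T$ is $\Phi$-invariant of degree 8. Its commutator form is
\begin{equation}
e_T(g,g')=|g\cap T|\,|g'\cap T|+|g\cap g'\cap T|\pmod2. \label{eT}
\end{equation}
It has rank 2, and its radical consists of the subsets that contain $T$ or are disjoint from it.

\begin{lem} \label{decomp}
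We have $L\cong\Lambda|_C\otimes L_T$, where $\Lambda$ is a line bundle on $J$ of class $2+w$, and $T$ is $\{1,5,6\}$ or $\{2,5,6\}$.
\end{lem}

\begin{proof}
Start with any $\Lambda$ of class $2+w$. It has degree 16 on $C$. Put $\mathcal{Q}=(\Lambda\boxtimes\Lambda)\otimes\mathcal{P}^{\pm1}$ on $J\times J$. The endomorphisms $2+w$, $u$, and $u^\dagger$ agree on $N$ and kill $Z$, and $\varphi(n)-n\in Z$ for $n\in N$. Hence $\mathcal{Q}$ is invariant under the translations by $(z,0)$ for $z\in Z$, and by $(n,\varphi(n))$ for $n\in N$. It follows that the bundle $X=L\otimes\Lambda^{-1}|_C$, of degree 8, is $N$-invariant. By Lemma \ref{central},
\[
e_X(z,n)=e_{\mathcal{Q}}\big((z,0),(n,\varphi(n))\big).
\]

Represent $z$, $n$, and $\varphi(n)$ by $\mu/2$, $\kappa/2$, and $\kappa'/2$, with lattice vectors $\mu$, $\kappa$, and $\kappa'$. As $z\in\ker w$, we have $w\mu=2\tilde{\mu}$ for a lattice vector $\tilde{\mu}$. The point $\tilde{z}\in N$ represented by $\tilde{\mu}/2$ satisfies $w\tilde{z}=z$. Using $u=w\gamma^2$, the Riemann form of $\mathcal{Q}$ takes on our two vectors the value
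\[
\tfrac14\big[\omega\big((2+w)\mu,\kappa\big)\pm\omega(\mu,u\kappa')\big]=\tfrac12\big[\omega(\mu,\kappa)+\omega(\tilde{\mu},\kappa\pm\gamma^2\kappa')\big].
\]
Therefore
\[
e_X(z,n)=\langle z,n\rangle+\big\langle\tilde{z},n+\gamma^2\varphi(n)\big\rangle.
\]
By Equation \eqref{phi}, the element $n+\gamma^2\varphi(n)$ is 0 for $n\in Z$, and it is $c$ for $n=v$ and for $n=v'$. By Equation \eqref{wmod2} we may take $\tilde{a}=v'$ and $\tilde{c}=v$. We obtain
\[
e_X(a,c)=e_X(a,v)=e_X(c,v)=0,\qquad e_X(a,v')=e_X(c,v')=1.
\]

Equation \eqref{eT} gives the same five values for $T=\{1,5,6\}$ and for $T=\{2,5,6\}$. The remaining value $e_T(v,v')$ is 1 for the first set and 0 for the second. So $e_X$ agrees on $N$ with $e_T$ for one of them. By $(*)$, the bundle $X\otimes L_T^{-1}$ comes from $\Pic^0(J)$, and we absorb it into $\Lambda$.
\end{proof}

Write $T_0$ for this set $T$, and $T_1$ for its complement. The next lemma is a form of the classical description of $C$ as the preimage of a quadric section of the Kummer surface.
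\begin{lem} \label{resol}
There are a line bundle $\Omega\equiv2\Theta$ on $J$ with $\Omega|_C\cong L_{T_0}\otimes L_{T_1}$, and an exact sequence
\[
0\to(\Omega^{-1})^{\oplus2}\to U_{T_0}\otimes\OO_J\to L_{T_0}\to0
\]
of sheaves on $J$, in which the last map is evaluation.
\end{lem}

\begin{proof}
By Equation \eqref{eT}, the form $e_{T_0}+e_{T_1}$ restricts on $N$ to the Weil pairing. This is also the commutator form of $\OO(2\Theta)$, so $\Omega$ exists by $(*)$.

Restriction identifies the 4-dimensional space $H^0(J,\Omega)$ with $H^0(C,\Omega)$, since $\Omega(-C)\equiv-2\Theta$ has no $H^0$ and no $H^1$. Let $f_1,f_2$ and $f'_1,f'_2$ be bases of $U_{T_0}$ and $U_{T_1}$. As $L_{T_0}\not\cong L_{T_1}$, the products $f_if'_j$ are linearly independent by the base point free pencil trick. They thus extend to a basis $s_{ij}$ of $H^0(J,\Omega)$.

The determinant of $(s_{ij})$ vanishes on $C$. It is not identically zero, because the Kummer quartic does not lie in a quadric. Its divisor has class $4\Theta$, so it is exactly $C$. The sections $s_{1j}f_2-s_{2j}f_1$, for $j=1,2$, therefore define an injective map $(\Omega^{-1})^{\oplus2}\to U_{T_0}\otimes\OO_J$. Its cokernel is a line bundle on $C$ that surjects onto $L_{T_0}$, and hence equals it.
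\end{proof}

\begin{prop} \label{key}
We have $h^0_{\ab}(A)\leq2$ and $h^2_{\ab}(A)=0$.
\end{prop}

\begin{proof}
On $J\times C$ put $\mathcal{N}_0=(\Lambda\boxtimes M)\otimes\mathcal{P}^{\pm1}$ and $\mathcal{N}_1=\mathcal{N}_0\otimes(\Omega^{-1}\boxtimes\OO)$. Lemmas \ref{decomp} and \ref{resol} give an exact sequence
\[
0\to\mathcal{N}_1^{\oplus2}\to U_{T_0}\otimes\mathcal{N}_0\to\widetilde{A}\to0.
\]
Let $p:J\times C\to C$ be the projection. On its fibers $\mathcal{N}_i$ has class $\lambda_i$, where $\lambda_0=2+w$ and $\lambda_1=w$. The first class is ample with $\chi=2$, and the second has index 1 and $\chi=-2$. Both endomorphisms have kernel $Z$, since $2+w=w(w+1)$ and $w+1$ is a unit. So the only non-zero direct image of $\mathcal{N}_i$ is the rank 2 bundle $\mathcal{V}_i=R^ip_*\mathcal{N}_i$. We deduce that $R^1p_*\widetilde{A}=0$, which proves the assertion about $h^2$, and that there is an exact sequence
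\begin{equation}
0\to U_{T_0}\otimes\mathcal{V}_0\to p_*\widetilde{A}\to\mathcal{V}_1^{\oplus2}\to0. \label{ext}
\end{equation}

\emph{The bundles $\mathcal{V}_i$.} The elements $\sigma_i=u\lambda_i^{-1}$ are endomorphisms of $J$, namely $\sigma_0=\gamma^2(w-1)$ and $\sigma_1=\gamma^2$. The substitution $(\xi,\eta)\mapsto(\xi\mp\sigma_i\eta,\eta)$ removes the mixed term from the Riemann form of $\mathcal{N}_i$. It turns $\mathcal{N}_i$ into an exterior product, whose second factor $X_i$ is the product of $M$ with a line bundle of class $-u^\dagger u\lambda_i^{-1}=-2\lambda_i^{-1}$. These two classes are $w-2$ and $-w$, of degrees $-16$ and 0 on $C$. Hence
\[
\mathcal{V}_i\cong X_i\otimes\CC^2,\qquad\deg X_0=8,\qquad\deg X_1=24.
\]

\emph{The commutator forms of the $X_i$.} The group $\Gamma=\Phi\times Z_1$ acts on $J\times C$, with $\Phi$ acting as in Equation \eqref{mixed}. It preserves the numerical class of $\mathcal{N}_i$. It also preserves the restriction of $\mathcal{N}_i$ to $C\times C$, which is $\widetilde{A}\otimes(L_{T_0}^{-1}\boxtimes\OO)$ for $i=0$, and this bundle times $L_{T_0}^{-1}\otimes L_{T_1}^{-1}$ on the first factor for $i=1$. As $\Pic^0(J)\to\Pic^0(C)$ is injective, $\mathcal{N}_i$ is $\Gamma$-invariant. The form $e_{\widetilde{A}}$ vanishes on $\Gamma\times\Phi$, by the linearization and Lemma \ref{central}. Thus
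\begin{equation}
e_{\mathcal{N}_i}(g,g')=e_{T_i}(g,g')\qquad(g\in\Gamma,\ g'\in\Phi), \label{eN}
\end{equation}
where on the right $g$ stands for its action on the first factor.

A lift of $g\in\Gamma$ to $\mathcal{N}_i$ acts on $X_i\otimes\CC^2$ as the tensor product of a lift to $X_i$ and a constant matrix. So $X_i$ is $\Phi$-invariant, and we get a homomorphism $\rho_i:\Gamma\to PGL_2(\CC)$. The subgroup $Z_1$ acts trivially on the base $C$. Its commutator form on $\mathcal{N}_i$ is non-degenerate, because $Z=\ker\lambda_i$. Therefore $\rho_i(Z_1)$ is a Klein four-group. Such a group is its own centralizer in $PGL_2(\CC)$, so it contains $\rho_i(\Phi)$.

The radical of $e_{T_i}$ contains a non-zero element $z_i$ of $Z$, namely $z_0=b$ and $z_1=c$. By Equation \eqref{eN}, the matrices representing $\rho_i(\Phi)$ commute with the one representing the corresponding element of $Z_1$. Thus $\rho_i(\Phi)$ has order at most 2, and these matrices commute with one another. It follows that
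\[
e_{X_i}\big(\varphi(g),\varphi(g')\big)=e_{T_i}(g,g')\qquad(g,g'\in\Phi).
\]

In particular $e_{X_i}$ has rank 2. Since $\varphi^2$ is trivial on $\Phi$, the element $e_j$ lies in the radical of $e_{X_i}$ if and only if $\varphi(e_j)$ lies in that of $e_{T_i}$. By Equation \eqref{phi}, the six elements $\varphi(e_j)$ are
\[
\{1,3,4\},\quad\{2,3,4\},\quad\{3,5,6\},\quad\{4,5,6\},\quad\{1,2,5\},\quad\{1,2,6\}.
\]
Exactly one of these sets is equal to $T_0$ or to $T_1$. So five of the $e_j$ lie outside the radical of $e_{X_i}$. Lemma \ref{curve}(ii), applied to $X_0$ and to $K_C\otimes X_1^{-1}$, now gives
\[
H^0(X_0)=0,\qquad H^1(X_1)=0.
\]

\emph{Conclusion.} The subbundle in Equation \eqref{ext} is stable under $N$, so the quotient $\mathcal{V}_1^{\oplus2}\cong X_1^{\oplus4}$ is $N$-linearized. As the subbundle has no sections, $H^0(\widetilde{A})$ embeds equivariantly in the space of sections of this quotient. The quotient has no $H^1$, its Euler characteristic is $4(24-16)=32$, and $N$ acts freely on $C$. Its $N$-invariant sections therefore form a space of dimension $32/16=2$. Since $N\subset[G,G]$, we obtain $h^0_{\ab}(A)\leq2$.
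\end{proof}

\begin{cor} \label{done256}
If $S$ is of mixed type with $|G|=256$, then it has an exceptional collection of four line bundles.
\end{cor}

\begin{proof}
By Proposition \ref{key}, Equation \eqref{count}, and Serre duality, we have $\nu\leq2$ for every line bundle in one of the classes $F$, $F'$, $2F+F'$, and $F+2F'$. As $|\widehat{G}|=8$, there is an acyclic line bundle $A\equiv F$. Take $\Xi$ from Proposition \ref{Xi}, and put $B=\Xi\otimes A^{-1}\equiv F'$. Then
\[
\nu(B)+\nu(A\otimes B)+\nu(A^2\otimes B)\leq2+0+2<8.
\]
So some twist of $B$ satisfies the hypothesis of Lemma \ref{four}.
\end{proof}

\section{Exceptional Collections and Quasiphantoms \label{Final}}

\begin{thm} \label{main}
Every surface isogenous to a higher product with $p_g=q=0$ has an exceptional collection of four line bundles.
\end{thm}

\begin{proof}
By \cite{BCG}, the group of a surface of unmixed type is $A_5$ or one of nine other groups. The assertion is known for these nine:
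\begin{itemize}
\item for $(\ZZ/5)^2$ by \cite{GS} (there is only one such surface, by \cite{GJT});
\item for $(\ZZ/3)^2$ by \cite{L1}, and for $(\ZZ/2)^3$ and $(\ZZ/2)^4$ by \cite{L2};
\item for $D_4\times\ZZ/2$, $S_4$, $S_4\times\ZZ/2$, and $(\ZZ/4\times\ZZ/2)\rtimes\ZZ/2$ by \cite{LS};
\item for $G(32,27)$ by \cite{KKL}.
\end{itemize}
The case of $A_5$ is Corollary \ref{A5done}. By Theorem \ref{class}, the surfaces of mixed type are covered by Proposition \ref{done64} and Corollary \ref{done256}.
\end{proof}

The passage to quasiphantoms is the same as in \cite{GS}.
\begin{cor} \label{phantom}
The orthogonal complement $\mathcal{A}\subset D^b(S)$ of such a collection is a quasiphantom, and $K_0(\mathcal{A})\cong H_1(S,\ZZ)$.
\end{cor}

\begin{proof}
The Hochschild homology of $S$ has dimension 4, and it is additive in semiorthogonal decompositions \cite{Ku}. So that of $\mathcal{A}$ vanishes. Since $S$ has $p_g=q=0$ and is dominated by a product of curves, $CH_0(S)=\ZZ$ by \cite{Km}. As shown in Section 2 of \cite{GS}, this implies that
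\[
K_0(S)\cong\ZZ^2\oplus\Pic(S)\cong\ZZ^4\oplus H_1(S,\ZZ).
\]
Hence $K_0(\mathcal{A})\cong H_1(S,\ZZ)$. This group is finite, and it is non-zero for all seventeen families by \cite{BCF} and \cite{F}. In particular $\mathcal{A}\neq0$.
\end{proof}

For the three families with group $A_5$ this group has order 135, 100, and 48 respectively, and for the five mixed families it has order 64. By \cite{GO}, two such quasiphantoms whose Grothendieck groups have coprime orders give rise to a phantom category on the product of the two surfaces. This applies, for example, to the product of a surface from case (a) of Theorem \ref{class} with any surface of mixed type.

\begin{thebibliography}{CKKL}

\bibitem[AO]{AO} V. Alexeev, D. Orlov, \emph{Derived categories of Burniat surfaces and exceptional collections}, Math. Ann. 357 (2013), 743--759.

\bibitem[BCF]{BCF} I. Bauer, F. Catanese, D. Frapporti, \emph{The fundamental group and torsion group of Beauville surfaces}, arXiv:1402.2109.

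\bibitem[BCG]{BCG} I. Bauer, F. Catanese, F. Grunewald, \emph{The classification of surfaces with $p_g=q=0$ isogenous to a product of curves}, Pure Appl. Math. Q. 4 (2008), 547--586.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex Abelian Varieties}, second edition, Springer, 2004.

\bibitem[BBS]{BBS} C. B\"ohning, H.-C. Graf von Bothmer, P. Sosna, \emph{On the derived category of the classical Godeaux surface}, Adv. Math. 243 (2013), 203--231.

\bibitem[Ca]{Ca} F. Catanese, \emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. 122 (2000), 1--44.

\bibitem[CKKL]{CKKL} F. Catanese, J. Keum, D. G. Kim, K.-S. Lee, \emph{Odd and even fake quadrics isogenous to a product}, arXiv:2611.06077.

\bibitem[Co]{Co} S. Coughlan, \emph{Enumerating exceptional collections of line bundles on some surfaces of general type}, Doc. Math. 20 (2015).

\bibitem[D]{D} I. Dolgachev, \emph{Invariant stable bundles over modular curves $X(p)$}, Contemp. Math. 224 (1999), 65--99.

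\bibitem[F]{F} D. Frapporti, \emph{Mixed quasi-\'etale surfaces, new surfaces of general type with $p_g=0$ and their fundamental group}, Collect. Math. 64 (2013), arXiv:1105.1259.

\bibitem[GS]{GS} S. Galkin, E. Shinder, \emph{Exceptional collections of line bundles on the Beauville surface}, Adv. Math. 244 (2013), 1033--1050.

\bibitem[GJT]{GJT} G. Gonz\'alez-Diez, G. A. Jones, D. Torres-Teigell, \emph{Beauville surfaces with abelian Beauville group}, Math. Scand. 114 (2014), arXiv:1102.4552.

\bibitem[GO]{GO} S. Gorchinskiy, D. Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES 117 (2013), 329--349.

\bibitem[Ki]{Ki} D. G. Kim, \emph{Parity of fake quadrics isogenous to a product of mixed type}, arXiv:2612.24628.

\bibitem[KKL]{KKL} H. K. Kim, Y.-H. Kim, K.-S. Lee, \emph{Quasiphantom categories on a family of surfaces isogenous to a higher product}, J. Algebra 473 (2017), arXiv:1511.02139.

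\bibitem[Km]{Km} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005), 173--201.

\bibitem[KZ]{KZ} Y. Kopeliovich, S. Zemel, \emph{On spaces associated with invariant divisors on Galois covers of Riemann surfaces and their applications}, Israel J. Math. 234 (2019).

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem[L1]{L1} K.-S. Lee, \emph{Derived categories of surfaces isogenous to a higher product}, J. Algebra 441 (2015), arXiv:1303.0541.

\bibitem[L2]{L2} K.-S. Lee, \emph{Exceptional sequences of maximal length on some surfaces isogenous to a higher product}, J. Algebra 454 (2016), arXiv:1311.5839.

\bibitem[LS]{LS} K.-S. Lee, T. Shabalin, \emph{Exceptional collections on some fake quadrics}, Proc. Amer. Math. Soc. 146 (2018), arXiv:1410.3098.

\end{thebibliography}

\end{document}
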